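# How Much Can Be Gained over the Gaussian Wigner Crystal: the Hartree–Fock Energy of the Lowest Landau Level at Small Filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimize the Coulomb energy of electrons in the lowest Landau level over all Slater determinants, with no assumption of periodicity or localization. In the thermodynamic limit we determine the minimum to every order in the filling factor $\nu$. The Gaussian triangular crystal is optimal through order $\nu^{9/2}$. The largest possible gain over it is $\kappa\nu^{11/2}e^2/\ell$ per electron to leading order, with $\kappa>0$ explicit. Any determinant that does as well as the Gaussian crystal has all but a fraction $O(\nu^4)$ of its electrons in Gaussian orbitals. This settles, at small filling, Bagarello's proposal to improve the crystal by means of wavelets.

## 1 Introduction

In a strong magnetic field, Laughlin's liquid [1] competes with a Wigner crystal, which is expected to prevail at small filling. The standard trial crystal is a Slater determinant of Gaussians placed on a triangular lattice [2, 3]. Self-consistent calculations with a prescribed period are also available [4].

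Bagarello [5] asked whether a different one-electron wave function could lower the energy of this crystal. In a simplified two-electron model he found the direct energy $0.16066$ for narrow Littlewood–Paley wavelets, against $0.16515$ for the oscillator state. He proposed using wavelets in the true Landau problem, and wavelet bases of the lowest level were developed for this purpose in [6].

These constructions give upper bounds. Deciding how much can be gained requires a lower bound for all determinants. A sum-rule bound is given in [7], but it does not identify the minimum. The recent results on classical triangular crystallization [8, 9] give the leading term, of order $\nu^{1/2}$. We know of no lower bound that matches even the next term.

Here we obtain matching bounds to all orders. Let $e_{HF}$ be the least energy per electron among determinants, and let $e_G$ be that of the Gaussian crystal. In the thermodynamic limit, and in units of $e^2/\ell$ with $\ell$ the magnetic length,

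$$
e_{HF}=e_G-\kappa\,\nu^{11/2}+O(\nu^{13/2}),\qquad
\kappa=\frac{800415}{1024\,(2\pi)^{11/2}}\,\frac{Y^2}{Z_3}>0 ,
$$

where $Y$ and $Z_3$ are the lattice sums (2.1). The gain comes from a small admixture of angular momentum six. A similar sixfold distortion was found by Muratov [10] for a fixed number of classical droplets.

We use one recent theorem, the existence of sharp Gaussian minorants [8], which is stated in Section 3.3. Bounding energies by positive-definite minorants goes back to Onsager [11] and, in sharp form, to Cohn and Kumar [12]. Our accounting of strain and defects follows the pattern of Theil [13]. Muratov and Simon [9] announce a rigidity estimate for unit point charges. We need one for arbitrary charge distributions and derive it below.

Section 2 introduces the model and the trial states. Section 3 contains the classical estimates, and Section 4 the energy computation. The theorems are stated and discussed in Section 5. The Appendix finds the exact optimum in the model of [5].

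## 2 The model

### 2.1 The energy of a determinant

We identify the plane with $\mathbb C$ and set the density and $e^2$ equal to one. Then $\nu=2\pi\ell^2$, and multiplying an energy by $\ell$ expresses it in units of $e^2/\ell$.

Let $\Lambda=a(\mathbb Z+e^{\mathrm i\pi/3}\mathbb Z)$, with $a=(2/\sqrt3)^{1/2}\approx1.07$. A prime on a sum over $\Lambda$ omits the origin. Put

$$
Z_s=\sum{}'|\lambda|^{-s},\qquad Y=\sum{}'\lambda^{-6}|\lambda|^{-1}. \tag{2.1}
$$

The number $Y$ is real and positive. Indeed, the six shortest vectors contribute $6a^{-7}$. The $k$-th hexagonal ring has $6k$ points at distance at least $\sqrt3ka/2$, so the other vectors contribute less than $a^{-7}$ in modulus.

There are $N=L^2$ electrons on the torus $\mathbb T=\mathbb C/\Gamma$. Here $\Gamma=L\Gamma_0$, the lattice $\Gamma_0$ is fixed and has covolume one, $L$ is large, and $N/\nu$ is an integer.

Call $\psi$ a *Landau function* if $\psi e^{|z|^2/4\ell^2}$ is holomorphic. This class is preserved by rotations and by the magnetic translations $\psi\mapsto e^{\mathrm i\,\mathrm{Im}(\bar yz)/2\ell^2}\psi(z-y)$. The lowest level on $\mathbb T$ consists of the entire Landau functions that are invariant, up to fixed phases, under magnetic translations by $\Gamma$.

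We write $\hat f(k)=\int f e^{-\mathrm ik\cdot x}dx$ and $V=1/|x|$. With a uniform background the interaction is

$$
G(x)=\frac1N\sum_{k\in\Gamma^*\setminus0}\frac{2\pi}{|k|}e^{\mathrm ik\cdot x}.
$$

By scaling, $|G-1/d|\le C/L$ and $|\nabla^2G|\le Cd^{-3}$, where $d$ is the distance to the origin of $\mathbb T$.

A determinant is described by a rank-$N$ projection $\gamma$ in the lowest level, with density $\rho(x)=\gamma(x,x)$. Apart from the constant kinetic term, its energy is

$$
E(\gamma)=\frac12\iint_{\mathbb T^2}G(x-y)\big(\rho(x)\rho(y)-|\gamma(x,y)|^2\big)\,dx\,dy .
$$

Let $G_\Lambda$ be the corresponding kernel on $\mathbb C/\Lambda$. Near the origin write

$$
G_\Lambda=V+2e_0+u,\qquad u(0)=0 .
$$

The constant $e_0=-1.9605\ldots$ is the Madelung energy [14]. The function $u$ is even, and its second derivatives are those of $V$ summed over $\Lambda\setminus0$. The binomial series therefore gives

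$$
u=\sum_{p+q\ge2}u_{pq}z^p\bar z^q,\qquad
u_{pq}=4^{-p-q}\binom{2p}{p}\binom{2q}{q}\sum{}'\frac{\lambda^{-p}\bar\lambda^{-q}}{|\lambda|}.
$$

The coefficients are real and vanish unless $p\equiv q \pmod 6$. In particular, $u_{11}=Z_3/4$ and $u_{60}=231Y/1024$.

### 2.2 The trial orbital

Let $b_m\propto z^me^{-|z|^2/4\ell^2}$ be normalized in the plane, and let $\Pi$ project onto their span. Consider, as formal power series in $\epsilon=2\ell^2$, the normalized solution of

$$
\Pi\big[(u*|\varphi|^2)\varphi\big]=\mathcal E_0\varphi,\qquad
\varphi\propto b_0+\sum_{k\ge1}\epsilon^k\varphi_k,\qquad \varphi_k\perp b_0 . \tag{2.2}
$$

Put $z=\sqrt\epsilon\,\zeta$. Up to a constant, the potential is $\epsilon(u_{11}|\zeta|^2+\epsilon W)$. Each coefficient of the series $W$ is a polynomial in $\zeta$, $\bar\zeta$ and the moments of $|\varphi|^2$.

Since $\Pi|\zeta|^2b_m=(m+1)b_m$, the equation determines each $\varphi_k$ from the preceding ones. Each $\varphi_k$ is a finite real combination of the $b_{6j}$. The first nonradial term of the potential is $\epsilon^3u_{60}(\zeta^6+\bar\zeta^6)$, and $\zeta^6b_0=\sqrt{720}\,b_6$. Hence

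$$
\varphi_1=0,\qquad \varphi_2=-\frac{\sqrt{720}\,u_{60}}{6u_{11}}\,b_6 .
$$

Define numbers $a_k$ by the formal identity

$$
\frac12\iint u(x-y)|\varphi(x)|^2|\varphi(y)|^2=\sum_{k\ge1}a_k\ell^{2k}. \tag{2.3}
$$

With $b_0$ in place of $\varphi$, the coefficients are $a_k^G=((2k-1)!!)^2Z_{2k+1}/(2\cdot k!)$.

We compare the two series. The difference $|\varphi|^2-|b_0|^2$ has zero mass. Its radial moments are $O(\epsilon\cdot\epsilon^4)$ and its other moments are $O(\epsilon^3\cdot\epsilon^2)$. The term of (2.3) quadratic in this difference is therefore $O(\epsilon^{10})$. Writing $\varphi_2=c_6b_6$, the linear term is

$$
\epsilon^5\big(2\sqrt{720}\,u_{60}c_6+6u_{11}c_6^2\big)+O(\epsilon^6).
$$

It follows that

$$
a_k=a_k^G\quad(k\le4),\qquad a_5=a_5^G-\frac{800415}{1024}\,\frac{Y^2}{Z_3}. \tag{2.4}
$$

From now on, fix $M\ge5$ and let $\varphi$ be the series (2.2) truncated after $\varphi_M$ and normalized. For a radius $\delta\le1/50$, let $\tilde\varphi$ be its normalized restriction to $B_\delta=B(0,\delta)$. The density $\sigma=|\tilde\varphi|^2$ has the symmetries of the hexagon. The cutoff changes moments by exponentially small amounts, so

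$$
J:=\frac12\iint u(x-y)\sigma(x)\sigma(y)=\sum_{k\le M}a_k\ell^{2k}+O(\ell^{2M+2}). \tag{2.5}
$$

Constants $c,C>0$ may depend on $M$ and $\Gamma_0$, but not on $L$, $\ell$ or the state. Dependence on $\delta$ is written $C_\delta$ or $c_\delta$. We always take $\ell$ small after fixing $\delta$.

## 3 Classical charges near a lattice

In this section a *measure* is nonnegative and $\Gamma$-periodic, with mass $N$ per period. For an even kernel $P$ put

$$
P[\mu,\mu']=\int_{\mathbb T}(P*\mu')\,d\mu,\qquad P[\mu]=P[\mu,\mu],
$$

$$
D_P(\mu)=P[\mu]-N\sum_{\Lambda}P(\lambda),\qquad
\alpha(P)=\sum_\Lambda\big(P+\tfrac12\lambda\cdot\nabla P\big)(\lambda).
$$

We write $\|P\|$ for a fixed Schwartz norm of sufficiently high order, and $\langle x\rangle=(1+|x|^2)^{1/2}$.

### 3.1 Local lattices

Fix two smooth radial functions $\omega$ and $s$.

- The function $\omega\ge0$ is supported in $|x|\le1.5a$ and vanishes at $0$ and on $|x|=a$. It satisfies $\omega\ge c\min(|x|,||x|-a|)^2$ for $|x|\le1.4a$.
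- The function $\hat s$ is real and supported in $|k|<k_1$, where $k_1=4\pi/\sqrt3a$ is the length of the shortest dual vector. It equals one for $|k|\le k_2=0.99k_1$.

Define

$$
Q(\mu)=\omega[\mu]+\int_{\mathbb T}|s*\mu-1|^2,
$$

$$
q(y)=\int_{\mathbb C}\langle x-y\rangle^{-4}\big[(\omega*\mu)\,d\mu(x)+|s*\mu-1|^2dx\big].
$$

Then $\int_{\mathbb T}q=CQ$ and $q(y')\le C\langle y-y'\rangle^4q(y)$. Poisson summation gives $Q=D_{P_*}$ and $\alpha(P_*)=0$, where $P_*=\omega+s*s$.

If $g$ is a Schwartz function with spectrum in $|k|\le k_2$, then $g=g*s$. Consequently

$$
\Big|g*\mu(y)-\int g\Big|\le C_g\,q(y)^{1/2},\qquad \mu(B(y,2))\le C\big(1+q(y)^{1/2}\big). \tag{3.1}
$$

The second bound follows from the first by choosing $g\ge0$ and positive on $B(0,2)$.

**Lemma 1.** *For every $y$ there is a rigid copy $\Lambda_y$ of $\Lambda$ whose Voronoi cells $C_\lambda$ satisfy*

$$
(\mu(C_\lambda)-1)^2+\int_{C_\lambda}|x-\lambda|^2d\mu\le C\langle\lambda-y\rangle^{10}q(y),\qquad\lambda\in\Lambda_y .
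$$

*If $\mu(\{y\})\ge1/2$, we may take $y\in\Lambda_y$.*

*Proof. Step 1: the case $q\to0$.* Take any sequence of measures with $q(0)\to0$. By (3.1), a subsequence converges against Schwartz functions. The limit $\mu_\infty$ satisfies $g*\mu_\infty=\int g$ for all $g$ as above. Any nonzero distance at most $1.4a$ between points of its support equals $a$.

Use Yudin's test function $g=((0.7a)^2-|x|^2)\psi^2$ [15], with $\hat\psi$ smooth, real, radial and supported in $|k|<k_2/2$. By the Dirichlet eigenvalue of that disc, we can arrange $\int g>0$, because $2j_{0,1}/k_2<0.67a$. Here $j_{0,1}=2.4048\ldots$ is the first Bessel zero.

Thus every open disc of radius $0.7a$ meets the support. All Delaunay edges then have length at most $1.4a$, hence exactly $a$. So the support is a copy of $\Lambda$.

Choose a smooth $\hat g_0$, supported in $|k|\le k_2$, whose translates by $\Lambda^*$ sum to one. Then $\int g_0=g_0(0)=1$ and $g_0=0$ on $\Lambda\setminus0$. Testing with rigid copies of $g_0$ shows that all masses of $\mu_\infty$ equal one.

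*Step 2: a local estimate.* By Step 1, if $q(y)$ is below a small constant, there is a copy of $\Lambda$ such that each of its points $\lambda\in B(y,10)$ has mass in $[1/2,2]$ within distance $0.01$. Let $x_\lambda$ be the barycentre of this mass.

For $x\in B(y,8)$ with nearest lattice point $\lambda$, we have $(\omega*\mu)(x)\ge c|x-x_\lambda|^2$. The lower bound on $\omega$ near $|x|=a$ then gives $(|x_\lambda-x_{\lambda'}|-a)^2\le Cq(y)$ for neighbours. Fitting one triangle, and then adjacent triangles in turn, yields $\Lambda_y$ with

$$
\int_{B(y,5)}\operatorname{dist}(x,\Lambda_y)^2d\mu\le Cq(y).
$$

When $q(y)$ is not small, choose any copy of $\Lambda$ through $y$.

*Step 3: propagation.* Suppose $|y-y'|\le1$ and $q$ is small at both points. Then $\Lambda_y$ and $\Lambda_{y'}$ share a triangle up to $O(q(y)^{1/2})$. They therefore differ by a rigid motion that displaces any point $x$ by $O(\langle x-y\rangle q(y)^{1/2})$.

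Let $R=\langle x-y\rangle$. If $R^4q(y)$ is small, chain these motions along the segment from $y$ to $x$. There are $O(R)$ steps, each costing $O(R^3q(y)^{1/2})$. Hence

$$
\int_{B(x,1)}\operatorname{dist}(\cdot,\Lambda_y)^2d\mu\le CR^8q(y). \tag{3.2}
$$

If $R^4q(y)$ is not small, (3.2) follows from (3.1). A translation of $\Lambda_y$ by $O(q(y)^{1/2})$ preserves (3.2), so an atom of mass at least $1/2$ at $y$ can be placed on $\Lambda_y$.

*Step 4: the masses.* Rotate $g_0$ to match $\Lambda_y$. Then

$$
\mu(C_\lambda)-1=\Big(\int g_0(x-\lambda)\,d\mu-1\Big)+\sum_{\lambda'}\int_{C_{\lambda'}}\big(g_0(\lambda'-\lambda)-g_0(x-\lambda)\big)d\mu .
$$

For $q(y)\le1$, this is $O(\langle\lambda-y\rangle^5q(y)^{1/2})$ by (3.1), (3.2) and Cauchy–Schwarz. For $q(y)\ge1$, (3.1) suffices. ∎

In particular, every Schwartz function $g$ satisfies

$$
\Big|\int g(x-y)\,d\mu-\sum_{\Lambda_y}g(\lambda-y)\Big|\le C\|g\|\,q(y)^{1/2}. \tag{3.3}
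$$

### 3.2 Sites and a sum rule

Call $z$ a *centre* of a measure $\rho$ if the restriction of $\rho$ to $B(z,\delta)$ has mass in $[1/2,2]$ and barycentre $z$. Choose a maximal periodic family of centres $z_i$ with mutual distances at least $0.9$. We call them *sites*, and let $n$ be their number per period.

Let $\rho_i$ be the restriction to $B(z_i,\delta)$, with mass $m_i$ and $v_i=\int|x-z_i|^2d\rho_i$. Put

$$
\beta=\rho-\sum\rho_i,\qquad \mu=\beta+\sum m_i\delta_{z_i},\qquad \tilde Q=Q(\mu)+\beta(\mathbb T).
$$

Unless indicated otherwise, $q$ and $\Lambda_y$ now refer to $\mu$. In numerical sums, $i$ runs over one period.

**Lemma 2.** *There is $\eta_\delta>0$ such that $\tilde Q\le C_\delta\big(Q(\mu)+\#\{i:v_i>\eta_\delta\}\big)$.*

*Proof.* Suppose $q(y)\le\eta_\delta$, and $v_i\le\eta_\delta$ for all sites in $B(y,5)$. Write $o(1)$ for quantities that vanish as $\eta_\delta\to0$.

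By Lemma 1, these sites are within $o(1)$ of $\Lambda_y$. For $\lambda\in\Lambda_y\cap B(y,2)$ we also have $\rho(C_\lambda)=1+o(1)$ and $\int_{C_\lambda}|x-\lambda|^2d\rho=o(1)$.

The function $z\mapsto\int(\delta^2-|x-z|^2)_+d\rho$ thus has a local maximum at some $z=\lambda+o(1)$. This point is a centre. By maximality there is a site within $0.9$ of it, and that site must be $\lambda+o(1)$. So $\beta$ vanishes on $B(\lambda,\delta/2)$, and (3.2) gives $\beta(B(y,1))\le C_\delta q(y)$.

At every other $y$, (3.1) bounds $\beta(B(y,1))$ by $C_\delta$ times the sum of $q(y)$ and the number of sites in $B(y,5)$ with $v_i>\eta_\delta$. Now integrate over $y$. ∎

Put $q_i=q(z_i)+\int\langle x-z_i\rangle^{-4}d\beta$. Then $\sum q_i\le C\tilde Q$ and $q_j\le C\langle z_j-z_i\rangle^4q_i$.

Choose the lattices $\Lambda_{z_i}\ni z_i$ periodically. A *frame* is a pair $p=(i,o)$ with $|o|=1$ and $\Lambda_{z_i}=z_i+o\Lambda$. Each site has six frames, one of which we denote by $(i,o_i)$.

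For $\lambda\in\Lambda$, call $p$ *$\lambda$-regular* if $\langle\lambda\rangle^{12}q_i$ is below a small constant. By Lemma 1, the cell of $z_i+o\lambda$ then contains exactly one site $z_j$, and so does each adjacent cell. Comparison with Lemma 1 at $z_j$ gives a unique frame $\pi_\lambda p=(j,o')$ with $o'$ near $o$. Define

$$
d_\lambda(p)=\bar o(z_j-z_i)-\lambda,\qquad \theta_\lambda(p)=\arg(o'\bar o).
$$

These satisfy

$$
|d_\lambda(p)|+|\theta_\lambda(p)|+|m_j-1|\le C\langle\lambda\rangle^5q_i^{1/2}. \tag{3.4}
$$

The next lemma shows that the terms linear in the strain cancel when summed over sites.

**Lemma 3.** *Let $\Phi(x,\theta)$ be Schwartz in $x$, and smooth and $\pi/3$-periodic in $\theta$. Assume $\Phi(e^{\mathrm i\pi/3}x,\theta)=\Phi(x,\theta)$ and $\Phi(\bar x,0)=\Phi(x,0)$. With $j$ running over all sites in the plane,*

$$
\sum_{i,j}m_im_j\Phi\big(\bar o_i(z_j-z_i),\arg(o_j\bar o_i)\big)
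=N\sum_\Lambda\Phi(\lambda,0)+\alpha(\Phi(\cdot,0))(N-n)+O(\|\Phi\|\tilde Q).
$$

*For radial $P$, we have $D_P(\mu)=\alpha(P)(N-n)+O(\|P\|\tilde Q)$.*

*Proof.* By (3.4) and the separation of the sites, $\pi_\lambda$ is injective on $\lambda$-regular frames modulo $\Gamma$. Extend it to a permutation of all frames modulo $\Gamma$, and set $d_\lambda=\theta_\lambda=0$ on the nonregular ones.

Let $R$ denote a fixed power of $\langle\lambda\rangle+\langle\lambda'\rangle$, which may change from line to line. For every frame,

$$
d_{\lambda+\lambda'}(p)=d_\lambda(p)+d_{\lambda'}(\pi_\lambda p)+\mathrm i\theta_\lambda(p)\lambda'+O(Rq_i),
$$

$$
\theta_\lambda(p)+\theta_{-\lambda}(\pi_\lambda p)=O(Rq_i).
$$

When $Rq_i$ is small, the first relation comes from adding two displacement vectors, and the left side of the second is zero. Otherwise both are trivial.

Let $\mathsf d_\lambda$ and $\Theta_\lambda$ be one sixth of the sums of $d_\lambda$ and $\theta_\lambda$ over the frames in a period. Rotating the frames gives $\mathsf d_{\zeta\lambda}=\zeta\mathsf d_\lambda$ and $\Theta_{\zeta\lambda}=\Theta_\lambda$ whenever $\zeta^6=1$.

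Summing the second relation now yields $\Theta_\lambda=O(R\tilde Q)$. Summing the first shows that $\mathsf d_\lambda$ is additive up to $O(R\tilde Q)$. Write $\lambda$ as a sum of $O(|\lambda|)$ shortest vectors to obtain

$$
\mathsf d_\lambda=A\lambda+O(R\tilde Q),\qquad A=\mathsf d_a/a .
$$

Next expand each term of the double sum to first order in $d_\lambda$, $\theta_\lambda$ and the deviations of the two masses from one. By (3.4), the remainders at site $i$ total $O(\|\Phi\|q_i)$. Nonregular cells obey the same bound, since they have $1\le C\langle\lambda\rangle^{12}q_i$.

Average over frames and use $\sum(m_i-1)=N-n-\beta(\mathbb T)$. The double sum becomes

$$
(2N-n)\sum_\Lambda\Phi(\lambda,0)+\operatorname{Re}A\sum_\Lambda\lambda\cdot\nabla\Phi(\lambda,0)+O(\|\Phi\|\tilde Q). \tag{3.5}
$$

The term with $\operatorname{Im}A$ vanishes by reflection symmetry.

For radial $P$, the double sum differs from $P[\mu]$ by at most $2\int(|P|*\mu)\,d\beta$. By (3.1), this is bounded by $C\|P\|\int\beta(B(y,1))(1+q(y)^{1/2})\,dy\le C\|P\|\tilde Q$.

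Finally take $P=s*s$. The two lattice sums in (3.5) are $1$ and $-2$, while $P[\mu]=N+O(Q(\mu))$. Hence $2\operatorname{Re}A=N-n+O(\tilde Q)$. Substitution in (3.5) proves both claims. ∎

**Corollary 4.** *If $P$ is a radial Schwartz function with $\alpha(P)=0$, then $|D_P(\rho)|\le C\|P\|Q(\rho)$ for every measure $\rho$.*

*Proof.* Use $\delta=1/50$. Since $\omega\ge c|x|^2$ near zero, $\sum v_i\le CQ(\rho)$. Let $q_\rho$ be the local energy of $\rho$. For any radial Schwartz $P$, Taylor expansion about the barycentres and (3.1) give

$$
|P[\rho]-P[\mu]|\le C\|P\|\sum v_i\big(1+q_\rho(z_i)^{1/2}\big)\le C\|P\|Q(\rho).
$$

With $P=P_*$ this yields $Q(\mu)\le CQ(\rho)$. Lemma 2 then gives $\tilde Q\le CQ(\rho)$, and Lemma 3 concludes the proof. ∎

### 3.3 A truncated Coulomb kernel

Let $g_t=e^{-t|x|^2}$. We quote the following result, whose proof is computer-assisted.

**Sharp Gaussian minorants** [8]. *For each $t>0$ there is a real radial Schwartz function $f_t$ such that $f_t\le g_t$ and $\hat f_t\ge0$, with $f_t=g_t$ on $\Lambda\setminus0$ and $\hat f_t=0$ on $\Lambda^*\setminus0$.*

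These conditions define a closed set of pairs $(t,f_t)$. By von Neumann's selection theorem, we may take $t\mapsto f_t$ measurable. Put

$$
w_t=g_t-f_t,\qquad h_t=f_t(0),\qquad dm=\frac{dt}{\sqrt{\pi t}},\qquad \vartheta(t)=\sum{}'g_t(\lambda)-\frac\pi t .
$$

Then $V=\int g_t\,dm$ and $2e_0=\int\vartheta\,dm$.

Both contacts in the quoted theorem are tangential. Poisson summation therefore gives $\alpha(f_t)=0$, which means $h_t=-(t\vartheta)'$. It also gives $\int w_t=-\vartheta-h_t$. Set $f=\int f_t\,dm$ and $w=V-f\ge0$. An integration by parts yields

$$
h:=f(0)=-e_0,\qquad \int w=h .
$$

The integral defining $f$ converges uniformly, since $|f_t|\le h_t$. As $\hat f$ is nonnegative, integrable and nonzero, we have $h-f\ge c\min(|x|^2,1)$.

We can thus round off the corner of $\min(V,h)$ near $|x|=1/h\approx0.51$. This gives a smooth radial kernel $K$ with

$$
f\le K\le\min(V,h).
$$

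We keep $K>f$ in the small annulus where the rounding occurs, and $K=\min(V,h)$ elsewhere.

Next choose a smooth radial $\hat V_s$ equal to $2\pi/|k|$ for $|k|\ge1$, with $3\le\hat V_s\le2\pi/|k|$ for $|k|\le1$. Then

$$
S=K-V+V_s
$$

is a radial Schwartz function. Comparing Fourier coefficients gives $G_\Lambda=\sum_\Lambda V_s(\cdot-\lambda)-\hat V_s(0)$. Hence

$$
\sum_\Lambda S(x-\lambda)=\hat V_s(0)-h+u(x),\qquad |x|\le1/4 . \tag{3.6}
$$

Fix a smooth radial $\chi$ with values in $[0,1]$, equal to one for $|x|\le1/8$ and to zero for $|x|\ge1/4$.

**Proposition 5.** *Every measure satisfies $D_S(\mu)\ge cQ(\mu)$.*

*Proof.* By mollification we may assume that $\mu$ is smooth. Write $S=(K-f)+(V_s-w)$. Parseval's identity and (3.6) give

$$
D_S(\mu)=(K-f)[\mu]+\frac1N\sum_{k\ne0}(\hat V_s-\hat w)(k)\,|\hat\mu(k)|^2 .
$$

The multiplier equals $\int\hat f_t\,dm$ for $|k|\ge1$, and is at least $3-h>1$ for $|k|\le1$. It therefore dominates $c\int_1^2\hat f_t\,dm$ everywhere. Also, $K-f$ dominates a constant multiple of each of $(1-\chi)w$, $\chi|x|^2$ and $\chi(h-f)$.

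Since $\alpha(g_t)=1-h_t$, we have

$$
P_t:=g_t-\alpha(g_t)\chi=f_t+(1-\chi)w_t+\chi(g_t-1)+\chi(h_t-f_t).
$$

The last three terms vanish on $\Lambda$, and $D_{f_t}(\mu)=N^{-1}\sum_{k\ne0}\hat f_t|\hat\mu|^2$. The preceding bounds thus imply

$$
\int_1^2|D_{P_t}(\mu)|\,dm\le CD_S(\mu). \tag{3.7}
$$

The functions $g=\int_1^2p(t)g_t\,dm$, with $p$ bounded, are dense among radial Schwartz functions (compare [16]). Indeed, a radial distribution annihilating them annihilates every $|x|^{2j}e^{-3|x|^2/2}$, by differentiation in $t$. Its Hermite coefficients then vanish.

Because $\alpha(P_*)=0$ and $\alpha(\chi)=1$, we can choose $g$ so that $P=g-\alpha(g)\chi$ is as close to $P_*$ as we wish. Moreover, $\alpha(P)=0$. By (3.7) and Corollary 4,

$$
Q=D_P+D_{P_*-P}\le C\|p\|_\infty D_S+C\|P_*-P\|\,Q .
$$

Fix $g$ so that the last term is at most $Q/2$. ∎

## 4 Energy computation

### 4.1 Crystal states

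Let $\Gamma_0=\Lambda$. Translate $\varphi$ magnetically to each $\lambda\in\Lambda/\Gamma$ and periodize it. Let $\gamma_\varphi$ project onto the span of the resulting $N$ functions. Define the Gaussian crystal $\gamma_G$ in the same way from $b_0$.

**Proposition 6.** *We have*

$$
\frac{E(\gamma_\varphi)}N=e_0+\sum_{k\le M}a_k\ell^{2k}+O(\ell^{2M+2}+L^{-1}).
$$

*The same holds for $\gamma_G$, with $a_k^G$ in place of $a_k$.*

*Proof.* Take $\delta=1/50$. The Gram matrix differs from the identity by $O(e^{-c/\ell^2})$ in the submultiplicative norm $\sup_\lambda\sum_{\lambda'}|A_{\lambda\lambda'}|e^{d(\lambda-\lambda')}$. So does its inverse square root, by the binomial series.

The symmetrically orthonormalized orbitals $\psi_\lambda$ therefore satisfy

$$
|\psi_\lambda|^2=\sigma(\cdot-\lambda)+r_\lambda,\qquad \int r_\lambda=0,\qquad |r_\lambda(x)|\le e^{-c/\ell^2}e^{-d(x-\lambda)} .
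$$

For $\lambda\ne\lambda'$ they also satisfy $|\psi_\lambda\psi_{\lambda'}|(x)\le e^{-c/\ell^2}e^{-d(x-\lambda)-d(x-\lambda')}$.

The off-diagonal exchange terms thus total $O(Ne^{-c/\ell^2})$. So do all terms containing an $r_\lambda$. To see this, note that the potential $G_\Lambda*\sigma$ of the periodic density is $O(\ell^{-1})$. Also, the neutral charges $r_\lambda$ and $r_{\lambda'}$ interact through $\nabla^2G$, which is summable.

What remains is $\frac N2\iint(G_\Lambda-G)(x-y)\sigma(x)\sigma(y)=N(e_0+J+O(L^{-1}))$. Now apply (2.5). The argument for $b_0$ is identical. ∎

### 4.2 One electron in its cell

On $B_\delta$ put $U=u*\sigma$ and $\bar U=\int U\sigma$. All norms in this subsection are those of $L^2(B_\delta)$.

**Lemma 7.** *Let $\delta$ be small. Write a Landau function on $B_\delta$ as $\psi=c_\psi\tilde\varphi+\psi'$, with $\psi'\perp\tilde\varphi$, and put $X=\int|z|^2|\psi'|^2$. Then*

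$$
X\ge3\ell^2\|\psi'\|^2,\qquad \int(U-\bar U)|\psi|^2\ge cX-C\ell^{2M+2}\|\psi\|^2 .
$$

*Proof.* On the disc, the $b_m$ are orthogonal for both weights $1$ and $|z|^2$. The ratio $\||z|b_m\|^2/\|b_m\|^2$ increases with $m$, by Cauchy–Schwarz, and equals $(4-o(1))\ell^2$ at $m=1$. The component of $\psi'$ along $b_0$ is $O(\ell^4)\|\psi'\|$. This proves the first inequality.

Sixfold symmetry gives

$$
U-\bar U=u_{11}(|z|^2-2\ell^2)+O(|z|^4+\ell^4).
$$

For small $\delta$ and $\ell$, the first inequality therefore implies $\int(U-\bar U)|\psi'|^2\ge cX$.

It remains to bound the cross term. Replace $U$ by a Taylor polynomial. The remainder, multiplied by $\tilde\varphi$, has norm $O(\ell^{2M+2})$. The polynomial times $\tilde\varphi$ pairs with only finitely many $b_m$. For these $m$, integrals over the disc and the plane differ by exponentially small amounts.

The pairings are thus those of equation (2.2), which the truncated orbital solves up to $O(\ell^{2M+2})$. Since $\psi'\perp\tilde\varphi$, we obtain $|\int(U-\bar U)\tilde\varphi\,\overline{\psi'}|\le C\ell^{2M+2}\|\psi'\|$. ∎

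### 4.3 Arbitrary determinants

Let $\gamma=\sum_{r=1}^N|\psi_r\rangle\langle\psi_r|$ be any determinant. Apply Section 3.2 to its density $\rho$.

At site $i$, move each $\psi_r$ to the frame $(i,o_i)$ and decompose it as in Lemma 7. Let $X_i$ be the sum of the resulting $X$ over $r$. Write $\varphi_i$, $\sigma_i$ and $U_i$ for the copies of $\tilde\varphi$, $\sigma$ and $U$ at that site.

**Proposition 8.** *For a suitable fixed $\delta$ and all small $\ell$,*

$$
E(\gamma)\ge N(e_0+J)+c\Big(\tilde Q+\sum X_i+|N-n|\Big)-CN(\ell^{2M+2}+L^{-1}).
$$

*Proof. Step 1: removing the exchange term.* Let $\chi_1$ be smooth and radial with values in $[0,1]$, equal to one for $|x|\le0.7$ and to zero for $|x|\ge0.8$. Let $b$ be one of $0$, $\chi/2$ and $-\chi_1/2$. Since $1.93<h<2$, in each case

$$
K+b\le V,\qquad K+b\le h+b(0).
$$

Let $B\ge0$ be the periodization of $V-K-b$. Then $G-B\le h+b(0)+C/L$. The pair density is nonnegative and $\iint|\gamma|^2=N$, so

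$$
2E(\gamma)\ge\iint(G-B)(x-y)\rho(x)\rho(y)-N(h+b(0))-CN/L .
$$

Since $\hat V\ge\hat V_s$, the integral is at least $(S+b)[\rho]-N\hat V_s(0)$. By (3.6), for a suitable constant $C_0$,

$$
\Delta:=2E(\gamma)-2Ne_0-D_S(\rho)+C_0N/L\ \ge\ D_b(\rho). \tag{4.1}
$$

Taking $b=0$ gives $\Delta\ge0$.

The kernel $b$ is constant on pairs within one disc $B(z_i,\delta)$, and zero on pairs from different discs. Hence $D_b(\rho)=D_b(\mu)+O(\beta(\mathbb T))$. Lemma 3, with the other two choices of $b$, gives

$$
|N-n|\le2\Delta+C\tilde Q . \tag{4.2}
$$

*Step 2: comparing with the trial orbital.* Put

$$
\xi_i=\rho_i-m_i\sigma_i,\qquad \xi=\sum\xi_i,\qquad \tilde\rho=\beta+\sum m_i\sigma_i .
$$

In the frame of site $i$,

$$
\xi_i=2\operatorname{Re}\sum_rc_{\psi_r}\tilde\varphi\,\overline{\psi_r'}+\sum_r|\psi'_r|^2-\sigma\sum_r\|\psi_r'\|^2 .
$$

Lemma 7, Cauchy–Schwarz and $X_i\le2\delta^2$ imply

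$$
\int|x-z_i|^2|\xi_i|\le C(\ell X_i^{1/2}+X_i)\le C\delta X_i^{1/2},\qquad v_i\le C(\ell^2+X_i). \tag{4.3}
$$

For small $\ell$, the condition $v_i>\eta_\delta$ therefore forces $X_i\ge c_\delta$. Lemma 2 gives

$$
\tilde Q\le C_\delta\Big(Q(\mu)+\sum X_i\Big). \tag{4.4}
$$

Each $\xi_i$ has zero mass and zero first moment. So for smooth $g$,

$$
\Big|\int g\,\xi_i\Big|\le C\delta X_i^{1/2}\sup_{B(z_i,\delta)}|\nabla^2g| . \tag{4.5}
$$

We now estimate the three terms of $S[\rho]=S[\tilde\rho]+2S[\tilde\rho,\xi]+S[\xi]$.

*Step 3: the quadratic term.* Apply (4.5) in both variables. Since $S$ decays rapidly and the sites are separated,

$$
|S[\xi]|\le C\delta^2\sum X_i .
$$

*Step 4: the cross term.* By (3.6), the perfect crystal $\sum_\lambda\sigma_i(\cdot-o_i\lambda)$ has $S$-potential $U_i$ plus a constant on $B(z_i,\delta)$. Let $H_i$ be $S*\tilde\rho$ minus this potential. We claim that on this disc

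$$
|\nabla^2H_i|\le Cq(z_i)^{1/2}+C\ell^2q_i^{1/2}.
$$

The first term bounds the difference between $\mu$ and unit point charges on $\Lambda_{z_i}$, by (3.3).

The rest comes from spreading the point charges into copies of $\sigma$. Since $\sigma$ has zero first moment, spreading changes the potential of one charge by a Schwartz function of norm $O(\ell^2)$. The derivatives of this change with respect to the orientation obey the same bound. Compare the two configurations cell by cell. Use (3.4) on regular cells and $1\le C\langle\lambda\rangle^6q_i^{1/2}$ on the others. This proves the claim.

By Lemma 7, $\int U_i\xi_i=\int(U_i-\bar U)\rho_i\ge cX_i-C\ell^{2M+2}$. Combining this with (4.5) and $n\le2N$ gives

$$
2S[\tilde\rho,\xi]\ge(c-C\delta)\sum X_i-C\delta Q(\mu)-C\ell^4\tilde Q-CN\ell^{2M+2}.
$$

*Step 5: the main term.* Set

$$
\Phi(x,\theta)=\iint S(x+e^{\mathrm i\theta}y'-y)\sigma(y)\sigma(y')\,dy\,dy'-S(x).
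$$

This function has the symmetries required in Lemma 3, and $\|\Phi\|\le C\ell^2$. By (3.6), $\sum_\Lambda\Phi(\lambda,0)=2J$.

The difference $S[\tilde\rho]-S[\mu]$ is the double sum of Lemma 3, up to $O(\ell^2\beta(\mathbb T))$. Lemma 3 and Proposition 5 therefore give

$$
D_S(\tilde\rho)\ge2NJ+cQ(\mu)-C\ell^2\big(\tilde Q+|N-n|\big).
$$

*Step 6: absorbing the errors.* Adding Steps 3–5 yields

$$
D_S(\rho)\ge2NJ+(c-C\delta)\Big(Q(\mu)+\sum X_i\Big)-C\ell^2\big(\tilde Q+|N-n|\big)-CN\ell^{2M+2}.
$$

Fix $\delta$ with $C\delta<c/2$, and insert this bound in the definition (4.1) of $\Delta$. By (4.2) and (4.4), the nonnegative quantity $\Delta+Q(\mu)+\sum X_i$ dominates a constant multiple of $\tilde Q+\sum X_i+|N-n|$. For small $\ell$ it absorbs the term of order $\ell^2$. ∎

## 5 Results and comments

**Theorem 1.** *Fix $M\ge5$ and $\Gamma_0$. There are $C,\nu_0,L_0>0$ such that, for $\nu\le\nu_0$ and $L\ge L_0$, every Slater determinant in the lowest Landau level satisfies*

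$$
\mathcal E(\gamma):=E(\gamma)-N\Big(e_0+\sum_{k\le M}a_k\ell^{2k}\Big)+CN(\nu^{M+1}+L^{-1})\ge0 .
$$

*If $\Gamma_0=\Lambda$, the bound is sharp:*

$$
\frac1N\min_\gamma E(\gamma)=e_0+\sum_{k\le M}a_k\ell^{2k}+O(\nu^{M+1}+L^{-1}).
$$

*In particular, in that case,*

$$
\frac{E(\gamma_G)-\min_\gamma E(\gamma)}N=\frac{800415}{1024}\,\frac{Y^2}{Z_3}\,\ell^{10}+O(\ell^{12}+L^{-1}).
$$

*Proof.* Combine Propositions 6 and 8 with (2.4) and (2.5). ∎

Letting $L\to\infty$ and multiplying by $\ell=(\nu/2\pi)^{1/2}$ gives the formula in the Introduction. The first few lattice shells give $a^3Z_3\approx11.03$ and $a^7Y\approx5.92$, so $\kappa\approx0.046$. These approximate values are not used in the proofs.

The same estimate describes the states of low energy. Let $\varepsilon_i$ be the Hausdorff distance between the sites in $B(z_i,3/2)$ and the seven points of $z_i+o_i\Lambda$ in that disc. Let $b_{0,i}$ be the Gaussian centred at $z_i$, restricted to $B(z_i,\delta)$ and normalized. Both $\{\varphi_i\}$ and $\{b_{0,i}\}$ are orthonormal families.

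**Theorem 2.** *Under the assumptions of Theorem 1, every determinant satisfies*

$$
|N-n|+\sum_i\varepsilon_i^2\le C\mathcal E(\gamma),\qquad
N-\sum_i\langle\varphi_i,\gamma\varphi_i\rangle\le C\nu^{-1}\mathcal E(\gamma).
$$

*If $\Gamma_0=\Lambda$, $L\ge\nu^{-5}$ and $E(\gamma)\le E(\gamma_G)$, then*

$$
\sum_i\langle b_{0,i},\gamma\,b_{0,i}\rangle\ge N(1-C\nu^4).
$$

*Proof.* By Proposition 8, $\tilde Q+\sum X_i+|N-n|\le C\mathcal E(\gamma)$. By (3.4), $\varepsilon_i^2\le Cq_i$, which gives the first bound.

Lemma 7 gives $\langle\varphi_i,\gamma\varphi_i\rangle\ge m_i-X_i/3\ell^2$. Since $\sum m_i=N-\beta(\mathbb T)$, the second bound follows.

Finally, $\|\varphi_i-b_{0,i}\|=O(\ell^4)$ for a suitable choice of phase. Hence

$$
m_i-\langle b_{0,i},\gamma b_{0,i}\rangle\le C(\ell^{-2}X_i+\ell^8).
$$

Under the last hypotheses, Proposition 6 gives $\mathcal E(\gamma)\le CN\nu^5$. Summing over $i$ completes the proof. ∎

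We close with three comments.

First, the proposal of [5] now has a quantitative answer at small filling. Changing the orbital does lower the energy, but the best possible gain is of order $\nu^{11/2}e^2/\ell$. A wavelet determinant can compete only if its occupied space nearly coincides with a span of Gaussians. The Appendix explains why the simplified model suggests otherwise.

Second, triangular order is a conclusion here. For Hartree–Fock minimizers with $\Gamma_0=\Lambda$, the density of defects and the mean square strain are $O(\nu^{M+1})$ in the thermodynamic limit, for every $M$. We have not proved exact periodicity at fixed $\nu$, and the threshold $\nu_0$ is not explicit.

Third, the theorems concern determinants. The correlated crystals of Lam and Girvin [17] lie outside this class and improve the coefficient of $\nu^{3/2}$. Theorem 1 shows that no choice of one-electron functions can reproduce such an improvement.

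## Appendix: The pedagogical model

The one-electron Hamiltonian of [5] is $\frac12(p_x+p_y)^2+\frac12x^2$. With $t=y-x$, every $N$-electron state in its ground level has the form

$$
F(t_1,\dots,t_N)\prod_j\pi^{-1/4}e^{-x_j^2/2},
$$

where $F$ is antisymmetric. The Coulomb energy, including exchange, is exactly $\int|F|^2\sum_{i<j}v(t_i-t_j)$, where

$$
v(t)=\frac1{\sqrt{2\pi}}\int\frac{e^{-x^2/2}\,dx}{\sqrt{x^2+(x+t)^2}}
=\int_0^\infty\frac{e^{-p^2t^2}\,dr}{\sqrt{\pi r(1+4r)}},\qquad p^2=\frac{r(1+2r)}{1+4r}.
$$

Changing variables gives $v(t)=\int_0^\infty\Omega(p)p^{-2}e^{-p^2t^2}dp$, with

$$
\Omega=\frac{2r(1+2r)^{3/2}}{\sqrt\pi\,(1+4r+8r^2)},\qquad
\frac{d\log\Omega}{dr}=\frac{1+5r+4r^2+8r^3}{r(1+2r)(1+4r+8r^2)}>0 .
$$

Hence $-v'(t)=2\int_0^\infty\Omega(y/t)e^{-y^2}dy$ is positive and strictly decreasing for $t>0$. So $v$ is decreasing and strictly convex there.

Order the coordinates $t_j$ increasingly, and let $\bar t_j$ be their means, assumed finite. By Jensen's inequality, the energy is at least $\sum_{i<j}v(\bar t_j-\bar t_i)$. Sufficiently narrow profiles of any shape approach this value.

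For two electrons with mean separation at most $2\pi$, the infimum over all states in the ground level is therefore $v(2\pi)$. This is exactly the limiting integral evaluated as $0.16066$ in [5].

In this model the energy depends on only one of the two conjugate guiding-centre coordinates, so squeezing that coordinate costs nothing. In the Landau problem the confining potential $Z_3|z|^2/4$ depends on both, and it selects the Gaussian at leading order.
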